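\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\title{Tilings of the sphere by congruent $a^3b$-quadrilaterals\\ with rational angles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\nm[1]{\|#1\|}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Liao and Wang determined all edge-to-edge tilings of the sphere by congruent quadrilaterals with exactly three equal edges and rational angles. We give a short proof of their theorem, including the existence and the exact number of the tilings, that can be checked by hand. One linear relation among the angles is fixed before any trigonometric equation is solved, so that convex, concave and degenerate tiles are treated together. The earth map tilings and all their modifications then come from a single count of reflex corners.

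{\it 2020 MR Subject Classification} 52C20, 05B45
\end{abstract}

\section{Introduction}

A quadrilateral that tiles the sphere edge-to-edge has edge combination $a^2bc$, $a^2b^2$, $a^3b$ or $a^4$. This paper concerns $a^3b$ when the tile is \emph{rational}, meaning that its angles are rational multiples of $\pi$.

Three proofs cover this case. Liao and Wang \cite{lw} start from Coolsaet's list \cite{co} of convex rational quadrilaterals, which rests on Myerson's solution \cite{my} of $\sin x_1\sin x_2=\sin x_3\sin x_4$. They extend the list to concave tiles, in part by a spreadsheet search through $1440$ subcases, and then build the tilings tile by tile. Cheung and Luk \cite{cl} also use Myerson's theorem, within a systematic case analysis suited to a computer. Cheung, Luk and Yan \cite{cly} use global counting and adjacent angle deduction instead. The last two papers also treat irrational angles, which we do not consider.

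An $a^3b$-quadrilateral is a simple spherical quadrilateral $ABCD$ with $AB=BC=CD=a$ and $DA=b\ne a$. Its angles at $A,B,C,D$ are $\al,\be,\ga,\de$. Reading the labels backwards gives the \emph{exchange} $\al\leftrightarrow\de$, $\be\leftrightarrow\ga$. An \emph{$a^3b$-tiling} is an edge-to-edge tiling of the unit sphere by $f$ congruent copies of such a quadrilateral, with every vertex of degree at least $3$. Tilings are counted up to isometry. Angles, lengths and areas are in units of $\pi$, also inside trigonometric functions, so $\sin\frac16=\frac12$. A vertex $\al^2\be$ consists of two angles $\al$ and one $\be$, and so on.

\begin{theorem*}[Liao--Wang]
Up to the exchange, the rational quadrilaterals admitting $a^3b$-tilings are the $15$ in Table \ref{t1} and the three sequences in Table \ref{t2}. The last three in Table \ref{t1} have the four exceptional tilings listed there. The tilings by each of the others are the $2$-layer earth map tiling, with vertices $f\al\be\de,\,2\ga^{f/2}$, and the modifications listed in the tables. The numbers $\mathcal Q(f)$ of quadrilaterals and $\mathcal T(f)$ of tilings are as follows.
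\[
\begin{array}{c|ccccccc}
f&6,30&8&12&16&18&20&36\\ \hline
\mathcal Q(f)&4&1&8&4&4&5&5\\
\mathcal T(f)&4&1&12&14&6&13&8
\end{array}
\]
\[
\begin{array}{c|cccccc}
\text{other } f\ge10&12k&12k+2&12k+4&12k+6&12k+8&12k+10\\ \hline
\mathcal Q(f)&3&3&3&3&3&3\\
\mathcal T(f)&6&k+6&k+11&3&k+10&k+8
\end{array}
\]
\end{theorem*}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l|l}
$f$&$(\al,\be,\ga,\de)$&tilings\\ \hline
6&$(6,3,4,3)/6,\ (1,8,4,3)/6,\ (12,4,6,2)/9$&earth map\\
12&$(2,10,3,6)/9,\ (1,21,5,8)/15,\ (4,9,5,17)/15$&earth map\\
12&$(9,28,10,23)/30,\ (3,16,10,41)/30$&earth map\\
20&$(5,32,6,23)/30,\ (1,16,6,43)/30$&earth map\\
30&$(1,42,4,17)/30$&earth map\\
18&$(3,20,4,13)/18$&one each with $0,1,2$ flips ($m=4$)\\ \hline
16&$(1,4,2,2)/4$&two: $8\be\de^2,8\al^2\be\ga,2\ga^4$\\
36&$(5,4,7,3)/9$&one: $18\be\ga^2,6\al^3\de,6\al^2\be^2,6\al\be\de^3,2\de^6$\\
36&$(15,6,10,7)/18$&one: $14\al^2\be,8\al\de^3,10\be\ga^3,6\be^2\ga\de^2$
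\end{tabular}
\caption{The sporadic quadrilaterals.}\label{t1}
\end{table}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|cccc}
$(\al,\be,\ga,\de)$&even $f$&modified if&$1$ flip&$2$ flips&$3$ flips&rearranged\\ \hline
$(\frac4f,1-\frac4f,\frac4f,1)$&$\ge10$&$f=4m+4$&1&2&$1$ if $f=12$&0\\
$(\frac2f,\frac{4f-4}{3f},\frac4f,\frac{2f-2}{3f})$&$\ge6$&$f=6m-2$&1&$\lfloor\frac{m+1}2\rfloor$&0&3\\
$(\frac2f,\frac{2f-4}{3f},\frac4f,\frac{4f-2}{3f})$&$\ge10$&$f=6m+2$&1&$\lfloor\frac{m+3}2\rfloor$&1&0
\end{tabular}
\caption{The three sequences and the numbers of modifications; $m\ge2$ is an integer.}\label{t2}
\end{table}

\subsection*{Modifications of $2$-layer earth map tilings}

Two tiles sharing a $b$-edge differ by a half-turn or by a reflection. Accordingly they form one of two equilateral hexagons, whose angles in cyclic order are
\[
H=(\ga,\be,\al+\de,\ga,\be,\al+\de),\qquad M=(2\al,\be,\ga,2\de,\ga,\be).
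\]
Put $n=f/2$. Suppose $\al+\be+\de=2$ and $\ga=2/n$, and let $\theta=\min(\be,\al+\de)$. Then $H$ has angles $\ga,\theta,2-\theta$, each twice, and two copies of $H$ fit together along three edges. A row of $k$ copies is a \emph{$k$-stack}, a hexagon with angles $k\ga,\theta,2-\theta$, each twice. A ring of $n$ copies is the \emph{$2$-layer earth map tiling}.

If $\theta=m\ga$ for an integer $m\ge2$, then an $m$-stack can be put back with its corners $m\ga$ and $\theta$ interchanged. This is a \emph{flip}. After $j$ disjoint stacks are flipped, the vertices are
\begin{align*}
&(f-2j)\,\al\be\de,\quad 2j\,\al\ga^m\de,\quad 2\,\be^j\ga^{n-jm}&&\text{if }\theta=\be,\\
&(f-2j)\,\al\be\de,\quad 2j\,\be\ga^m,\quad 2\,\al^j\ga^{n-jm}\de^j&&\text{if }\theta=\al+\de.
\end{align*}
A \emph{rearrangement} consists of two copies of $M$ and three $(m-1)$-stacks, assembled as in \eqref{rearr}. Its vertices are $(f-6)\,\al\be\de$, $2\,\al\de^3$, $2\,\al^2\be\ga^{m-1}$, $4\,\be\ga^m$.

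\subsection*{Outline of the paper}

Section \ref{basic} collects the tools. Sections \ref{eq} and \ref{et} find the quadrilaterals and the tilings with $\al+\be+\de=2$. Sections \ref{xq} and \ref{xt} do the same when neither $\al+\be+\de$ nor $\al+\ga+\de$ equals $2$. Together they establish Tables \ref{t1} and \ref{t2}, and adding up the entries gives $\mathcal Q$ and $\mathcal T$.

Beyond elementary spherical geometry we quote only Myerson's theorem, as \cite{lw} and \cite{cl} do. The facts in Section \ref{basic} are essentially known, and we reprove them. Parity, balance and Lemma \ref{order} go back to Wang and Yan \cite{wy}. Identity \eqref{id} is due to Coolsaet \cite{co} for convex tiles and to \cite{cl,cly} in general. Symmetric convex tiles were excluded in \cite{ac}. Sorting tilings by a vertex of degree $3$ is a common device in this subject, and pairing tiles along a distinguished edge is used for triangles in \cite{jl}. The saving comes from using the vertex to simplify \eqref{id} before solving it, from the count of reflex corners in Section \ref{et}, and from the blocks of tiles in Section \ref{xt}.

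\section{Basic Facts}\label{basic}

Each of the four angles occurs exactly $f$ times in a tiling. We call this \emph{balance}.

\begin{lemma}\label{count}
An $a^3b$-tiling has $f+2$ vertices, $f$ is even and at least $6$, and the tile has area
\[
E=\al+\be+\ga+\de-2=4/f.
\]
Some vertex has degree $3$, and all do if $f=6$. The total number of $\al$ and $\de$ at each vertex is even, and at some vertex it is zero. At most one of $\al,\be,\ga,\de$ is $\ge1$.
\end{lemma}

\begin{proof}
Euler's formula gives $f+2$ vertices, and their degrees add up to $4f$. There are $f/2$ edges of length $b$, so some vertex lies on none of them. Each $b$-edge at a vertex accounts for two angles from $\{\al,\de\}$. No vertex contains two angles $\ge1$, and $2f>f+2$.
\end{proof}

In the rest of this section, $ABCD$ is a simple quadrilateral with $AB=BC=CD=a$ and at most one angle $\ge1$. We have $a<1$, since otherwise adjacent edges meet twice. Recall that a simple polygon with no angle $>1$ is convex, and lies in a lune if some angle is $<1$.

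\begin{lemma}\label{order}
The numbers $\be-\ga$ and $\de-\al$ have the same sign or both vanish. Moreover, $a=b$ if and only if $\al=\ga$ and $\be=\de$.
\end{lemma}

We prove this after the next lemma. Throughout the paper we write
\[
p=\tfrac\be2,\qquad q=\tfrac\ga2,\qquad r=\al-q,\qquad s=\de-p,\qquad\text{so that}\quad E=r+s+3p+3q-2.
\]

\begin{lemma}\label{trig}
The angles determine the quadrilateral, and
\begin{gather}
\sin\de+\cos\al\sin\be=(1-\cos\be)\sin\al\cos a,\label{cosa}\\
\sin p\,\sin r=\sin q\,\sin s.\label{id}
\end{gather}
If $\al=1$, then $\be=\de$. Given $\be$, $\ga$ and $\al+\de$, equation \eqref{id} determines $\al$ modulo $1$, unless $\sin p=\sin q$ and $r+s\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $e$ be the unit tangent of $AB$ at $A$, and $u=A\sin a-e\cos a$ that of $BA$ at $B$. Let $w,\nu,\mu$ be the inward unit normals of $AB,AD,BC$. Then
\[
\nu=e\sin\al-w\cos\al,\qquad \mu=u\sin\be-w\cos\be,\qquad C=B\cos a+(u\cos\be+w\sin\be)\sin a.
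\]
Computed from $D$, the product $C\cdot\nu$ equals $\sin a\sin\de$. This gives \eqref{cosa}. Using \eqref{cosa},
\[
-\mu\cdot\nu=\sin\al\sin\be\cos a-\cos\al\cos\be=\cos\al+\sin\de\cot p.
\]
By the exchange, this also equals $\cos\de+\sin\al\cot q$, which is \eqref{id}.

One of $\al,\de$ differs from $1$, so \eqref{cosa} or its exchange determines $a$, and hence the quadrilateral. If $\al=1$, then $\sin(\de-p)=\sin p$ and $\de\ne1$, so $\de=\be$. Finally, with $\sigma=r+s$, equation \eqref{id} reads $(\sin p+\sin q\cos\sigma)\sin r=\sin q\sin\sigma\cos r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{order}]
Suppose all angles are $<1$. Prolong $BA$ and $CD$ to meet at $X$. Then $XC-XB=XD-XA$, and the first claim follows by comparing angles in the triangles $XBC$ and $XAD$. If $\be\ge1$, then $\cos\al-\cos\de=\sin\al\cot q-\sin\de\cot p>0$, so $\al<\de$. If $\al=1$, then $BCD$ is a triangle with $BD>CD$, so $\be<\ga$.

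If $\al>1$, prolong $BA$ inside the tile until it meets the boundary at $X$. Both pieces are convex, so the arc $BAX$ has length at most $1$ and cannot meet $BC$ or $AD$ a second time. Thus $X\in CD$. The triangle $BCX$ has $BX>a>CX$, so $\be<\ga$. The exchange covers the other cases.

If $a=b$, the reflections interchanging opposite vertices give $\al=\ga$ and $\be=\de$. Conversely, these equalities make the tile convex. Subtracting the base angles of $BCD$ gives $\angle ABD=\angle ADB$, so $a=b$.
\end{proof}

Let $\nm x$ be the distance from $x$ to the nearest integer, so that $|\sin x|=\sin\nm x$.

\begin{proposition}[Myerson \cite{my}]\label{my}
If $x_1,\dots,x_4\in[0,\frac12]$ are rational and $\sin x_1\sin x_2=\sin x_3\sin x_4$, then the pairs $\{x_1,x_2\}$ and $\{x_3,x_4\}$ are, in some order, of one of the following types.
\begin{itemize}
\item[\rm(Z)] Both contain $0$.
\item[\rm(T)] They are equal.
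\item[\rm(D)] They are $\{\frac16,\nm{2x}\}$ and $\{x,\frac12-x\}$.
\item[\rm(S)] They are one of
\begin{gather*}
(2,16\,|\,3,9),\ (3,15\,|\,4,10),\ (8,20\,|\,9,15)\quad\text{divided by }42,\\
(3,27\,|\,4,16),\ (8,28\,|\,9,21),\ (5,25\,|\,6,18)\quad\text{divided by }60,\\
(1,9\,|\,2,4),\ (2,14\,|\,3,7),\ (3,13\,|\,4,8),\ (8,14\,|\,9,11),\ (1,11\,|\,3,3),\\
(7,13\,|\,9,9),\ (2,8\,|\,3,5),\ (4,14\,|\,5,9),\ (3,9\,|\,5,5)\quad\text{divided by }30.
\end{gather*}
\end{itemize}
Conversely, all of these are solutions.
\end{proposition}

Note that a nonzero solution containing $\frac13$ has type (T). The \emph{type} of a rational tile is that of the pairs $\{\nm p,\nm r\}$ and $\{\nm q,\nm s\}$.

\begin{lemma}\label{T}
A tile of type {\rm(T)} has $\be=\ga$, $\be+\ga=2$, $\al=1$ or $\de=1$.
\end{lemma}

\begin{proof}
Otherwise $\nm p\ne\nm q$, so $\nm r=\nm q$ and $\nm s=\nm p$, and then $\al-\ga$ and $\de-\be$ are integers. By \eqref{id} they have the same parity. If they are odd, two angles exceed $1$. If they are even, $a=b$.
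\end{proof}

We use the following standard \emph{gluing principle}. Glue tiles of total area $4$ edge to edge into a closed connected surface, with angle sum $2$ at every vertex. The surface has curvature $1$, so it is the unit sphere. If another tiling contains tiles adjacent in the same way, not assumed distinct, then the two tilings are congruent, because a local isometry of the sphere is an isometry.

\section{Case $\al+\be+\de=2$: the quadrilaterals}\label{eq}

Here $q=1/n$ with $n\ge3$, and
\begin{equation}\label{lin}
r+s+3p+q\equiv0\pmod 2.
\end{equation}
If $\al\ne1$, then \eqref{cosa} gives
\begin{equation}\label{ema}
\cos a=-\cos\be/(1-\cos\be).
\end{equation}
If $\al=1$, then $\be=\de=\frac12$, and the exchange of \eqref{cosa} gives the same formula. Hence $\frac16<p<\frac56$.

For $\be,\ga<1$, the triangle $BCX$ with $BC=a$ and angles $\be,\ga$ at $B,C$ has third angle $\xi$ given by
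\begin{equation}\label{xi}
\cos\xi=\sin\be\sin\ga\cos a-\cos\be\cos\ga.
\end{equation}
If $\be,\ga\le\frac12$, then $\cos a\le0$ and $\xi\ge\frac12$. So $BC$ is a longest side, and the edges $BA$ and $CD$ meet at $X$, which is impossible. Thus $p>\frac14$ when $n\ge4$. In particular $\be=\ga$ would force $n=3$, all angles equal, and $a=b$. So $\be\ne\ga$.

The pair $(n,\be)$ determines $\al$ and $\de$. Indeed, if $\sin p=\sin q$, then $p=1-q$ and $r+s=2q-1\notin\mathbb Z$. So Lemma \ref{trig} determines $\al$ modulo $1$. Of two positive pairs $(\al,\de)$ and $(\al+1,\de-1)$ with sum below $2$, only one satisfies Lemma \ref{order}. By substitution, every entry of Tables \ref{t1} and \ref{t2} satisfies \eqref{id} and the sign condition of Lemma \ref{order}. It therefore suffices to show that $(n,\be)$ occurs in the tables.

\subsection*{Types (Z) and (T)}

In type (Z), $3p+q$ is an integer, so $p=\frac{2-q}3$ or $p=\frac{1-q}3$. The first is the second sequence. The other gives $(12,4,6,2)/9$ for $n=3$, gives $\be=\ga$ for $n=4$, and is the third sequence for $n\ge5$.

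In type (T) we use Lemmas \ref{order}, \ref{trig} and \ref{T}. If $\al=1$, then $\frac12=\be<\ga$, giving $(6,3,4,3)/6$. If $\de=1$, then $\al=\ga$ and $\be=1-\ga>\ga$, giving the first sequence. If $\be+\ga=2$, then $\sin r=\sin s$ and $r+s=2q-1$, so $r\equiv s\pmod2$ and $\de\equiv\frac12\pmod1$. Then $\ga=\al+\de>\frac12$, giving $(1,8,4,3)/6$.

\subsection*{Type (D)}

Adding $1$ to both $r$ and $s$ preserves \eqref{id} and \eqref{lin}. We work modulo $2$ and up to this shift. Since $\nm p>\frac16$, there are three places for $\frac16$.

\begin{itemize}
\item $q=\frac16$, $r=\frac12\pm p$, and $s=2p$ or $1-2p$. Then \eqref{lin} gives $6p\equiv\frac43$, $4p\equiv\frac43$ or $2p\equiv\frac13$. So $p=\frac59$ or $\frac13$.
\item $r=\frac12\pm\frac13$, $s=\frac12\pm q$, and $p=2q$ or $1-2q$. If $p=2q$, then $n<8$ and $6q$ or $8q$ is $\equiv\pm\frac23$, so $n=3$ or $6$. If $p=1-2q$, then $n<12$ and $4q$ or $6q$ is $\equiv\pm\frac13$, which is impossible.
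\item $s=\frac12\pm\frac13$, $r=\frac q2$ or $1-\frac q2$, and $p=\frac{1\pm q}2$. For $p=\frac{1+q}2$ we get $3q\equiv\pm\frac13$ or $2q\equiv\pm\frac23$, so $n=9$ or $3$. For $p=\frac{1-q}2$ we get $0\equiv\pm\frac13$ or $q\equiv\pm\frac23$, which is impossible.
\end{itemize}
Thus $(n,\be)$ is $(6,\frac{10}9)$, $(6,\frac23)$, $(3,\frac43)$ or $(9,\frac{10}9)$. All four are in the tables.

\subsection*{Type (S)}

Here $q$ is a unit fraction in Myerson's list, and $\nm p>\frac16$ lies in the opposite pair. Table \ref{t3} shows the $16$ choices. Let $d$ be the distance from $3p+q$ to the nearest even integer. Since $\sin r$ and $\sin s$ have the same sign, \eqref{lin} requires $d$ to be $\nm r+\nm s$ or $1-\big|\nm r-\nm s\big|$. The seven matches are the seven entries of Table \ref{t1} with denominator $15$ or $30$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cc|c|c||c|cc|c|c}
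$N$&$q,\nm s$&$\nm p,\nm r$&required&$d$&$N$&$q,\nm s$&$\nm p,\nm r$&required&$d$\\ \hline
42&2, 16&9, 3&19, 29&--, 17&30&2, 14&7, 3&17, 19&--, 11\\
42&3, 9&16, 2&11, 35&33, 3&30&3, 7&14, 2&9, 25&15, \textbf{9}\\
42&3, 15&10, 4&19, 31&--, 15&30&3, 13&8, 4&17, 21&27, 9\\
60&3, 27&16, 4&31, 37&51, 15&30&3, 3&11, 1&4, 28&24, 0\\
60&4, 16&27, 3&19, 47&35, 17&30&3, 5&8, 2&7, 27&\textbf{27}, 9\\
60&5, 25&18, 6&31, 41&59, 11&30&5, 3&8, 2&5, 29&\textbf{29}, 11\\
60&6, 18&25, 5&23, 47&39, 9&30&5, 9&14, 4&13, 25&\textbf{13}, 7\\
30&2, 4&9, 1&5, 27&29, \textbf{5}&30&5, 5&9, 3&8, 28&\textbf{28}, \textbf{8}
\end{tabular}
\caption{Type (S) in units of $1/N$. The two values of $d$ are for $p=\nm p$ and $p=1-\nm p$. A dash means $p\le\frac14$.}\label{t3}
\end{table}

\subsection*{Existence}

For $(1,8,4,3)/6$, take the triangle $BCD$ with angles $\frac13,\frac23,\frac13$. Its legs $a$ satisfy $\cos a=\frac13$, and $BD=1-a$. Prolong $DB$ to the antipode $A$ of $D$, and attach a lune of angle $\frac16$ along $DA$.

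For any other listed $(n,\be)$, define $a$ by \eqref{ema} and put $t=1-\be$. Let $C$ be the north pole. Place $B$ and $D$ at distance $a$ from $C$, at longitudes $0$ and $\ga$. Place $A$ at distance $a$ from the south pole, at longitude $t$. Join $A,B,C,D$ by shortest arcs. The cosine law gives $AB=a$ and $\cos\angle ABC=\cos\be$.

The two entries with $\be\le\frac12$ have $0<t<\ga$, so the triangles $CBA$ and $CAD$ lie on opposite sides of $CA$. The others have $\frac12<\be<\frac32$ and $\be+\ga<2$, so $a<\frac12$. Take the $x$-axis at longitude $q$. The linear form $z\sin a\cos q-x\cos a$ vanishes at $B$ and $D$, is positive at $C$, and equals $-\sin2a\cos\frac t2\cos\frac{\ga-t}2<0$ at $A$. So the triangles $CBD$ and $ABD$ lie on opposite sides of $BD$.

In both cases we get a simple quadrilateral with angles $\be,\ga$ at $B,C$. Its other two angles satisfy $\al+\be+\de<4$; in the second case, note that $CBD$ has acute base angles. The midpoints of $AB$ and $AD$ lie on the equator. The half-turns about them carry the angles $\be$ and $\de$ to the two sides of $\al$, each ending along the arc from $A$ to the south pole. Hence $\al+\be+\de=2$. By the uniqueness above, the angles are the listed ones, and $a\ne b$ by Lemma \ref{order}.

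\section{Case $\al+\be+\de=2$: the tilings}\label{et}

We regard the tiling as a tiling by $n$ hexagons $H$ and $M$, with $2n+2$ vertices. Every tile found in Section \ref{eq} has $\be\ne1$, so $\theta<1$.

\begin{lemma}\label{M}
If $M$ occurs, then $\al+\de=m\ga$ for an integer $m\ge2$, and the tile is $(3,20,4,13)/18$ or belongs to the second sequence. In particular $2\de\ge\be>1$ and $2\al<1$.
\end{lemma}

\begin{proof}
We need $\al,\de<1$. The listed tiles with this property have $\al<\de$, and all but $(9,28,10,23)/30$ have $\be>1$. In each case no vertex contains $\be^2$ or $\be\de^2$. Since $M$ puts $\al^2$ at a vertex, one of the $f$ vertices containing $\be$ has no $\al$. That vertex is $\be\ga^m$ with $m\ge2$, which is possible only for the stated tiles.
\end{proof}

Call a corner of a hexagon \emph{reflex} or \emph{convex} according as its angle is $>1$ or $<1$. Its \emph{neighbours} are the two adjacent corners of the same hexagon. Then $H$ has two reflex corners, and each of its convex corners has exactly one reflex neighbour. By Lemma \ref{M}, $M$ has three reflex corners, and each of its convex corners has two reflex neighbours. Say that a convex corner \emph{points} along each edge leading to a reflex neighbour. A vertex has at most one reflex corner, which gives the following rule.

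\medskip\noindent
\textbf{Chain rule.} \emph{Let $c,c'$ be consecutive convex corners at a vertex. If $c$ points along their common edge, then $c'$ does not. So $c'$ belongs to an $H$ and points along its other edge.}
\medskip

If both are corners $\ga$ of copies of $H$, then $\theta$ meets $2-\theta$ at the next vertex, and again at the one after it. So a chain of $k$ such corners belongs to a $k$-stack.

\subsection*{Subcase: some vertex $N$ has no reflex corner}

By the chain rule, all corners at $N$ belong to copies of $H$ and point the same way around $N$. Each is $\ga$ or $\theta$.

Consider a corner $\theta$ at $N$, and let $P$ be the vertex of its neighbour $\ga$. The preceding hexagon around $N$ has its corner $2-\theta$ at $P$. The corner $\ga$ at $P$ points away from that corner. By the chain rule, the remaining angle $\theta$ at $P$ is filled by a chain of $m$ corners $\ga$. Here $m\ge2$, because $\be\ne\ga$ and $\be\ga$ is not a vertex. So our corner $\theta$ belongs to an $m$-stack with $m\ga=\theta$, in the flipped position.

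Thus $N$ is surrounded by single copies of $H$ and flipped $m$-stacks. Consecutive pieces share three edges, so the pieces close up to the whole sphere. The tiling is the earth map tiling with $j\ge0$ flips. Conversely, every cyclic sequence of $j$ flipped stacks and $n-jm$ single copies gives a tiling, by the gluing principle.

The two poles are the only vertices without a reflex corner. Read in the direction of pointing, the sequences at the two poles are reverses of each other. So the tilings correspond to cyclic sequences up to reversal. There is one for $j=1$, and there are $\lfloor\frac{n-2m}2\rfloor+1$ for $j=2$. The ratio $m=\theta/\ga$ is an integer $\ge2$ exactly for $(3,20,4,13)/18$, where $(n,m)=(9,4)$, and for $n=2m+2$, $3m-1$, $3m+1$ in the three sequences. Hence $j\le3$. Also $j=3$ requires $n-3m\in\{0,1\}$ and then gives one tiling. These are the numbers of flips in the tables.

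\subsection*{Subcase: every vertex has a reflex corner}

Now there are $2n+2$ reflex corners, so exactly two hexagons are copies of $M$, and Lemma \ref{M} applies. Let a copy of $M$ have a convex corner at $P_0$. This corner and the reflex corner at $P_0$ have sum less than $2$. So across one edge $P_0R_0$ of $M$ there is another convex corner. By the chain rule it belongs to an $H$ that is convex at both $P_0$ and $R_0$.

Every reflex angle is at least $\be=2-\theta$. So this $H$ has $\ga$ at $P_0$ and $\theta$ at $R_0$, and the angle of $M$ at $R_0$ equals $\be$. Then $H$ has its reflex corner at the next vertex $P_1$ of $M$. We repeat the argument at $P_1$, where it must use the next edge $P_1R_1$, and then at $P_2$. All three reflex angles of $M$ therefore equal $\be$. So $2\de=\be$, the tile is in the second sequence, and $M$ has angles $(\ga,\be,\ga,\be,\ga,\be)$.

By the chain rule, the remaining angle $\theta-\ga$ at $P_i$ is filled by an $(m-1)$-stack $S_i$. With indices modulo $3$, it has vertices and angles
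\begin{equation}\label{rearr}
S_i=(P_i,R_i,P_{i+1},Q_i,R'_i,Q_{i-1}),\qquad \big((m-1)\ga,\ \theta,\ \be,\ (m-1)\ga,\ \theta,\ \be\big).
\end{equation}
The angle left at $Q_i$ is a single corner $\ga$, and the angle left at $R'_i$ must be a reflex corner. So the second $M$ fills the remaining hexagon. The gluing principle shows that this tiling by hexagons exists and is unique.

The $b$-edge of the first $M$ can start at any $P_i$, and that of the second at any $Q_j$. No reflection of $M$ preserves the stacks. So the symmetries of the tiling by hexagons are generated by $i\mapsto i+1$ and $P_i\leftrightarrow Q_{-i}$. The orbits of the nine pairs $(i,j)$ are given by $i-j$ modulo $3$. Hence there are exactly three rearrangements.

\section{Exceptional case: the quadrilaterals}\label{xq}

From now on, neither $\al+\be+\de$ nor $\al+\ga+\de$ equals $2$.

\begin{lemma}\label{pre}
We have $\al,\de<1$, $p+q<1$, $\be\ne\ga$ and $f\ge8$. In particular $E\le\frac12$, and the type is not {\rm(T)}.
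\end{lemma}

\begin{proof}
Suppose $\al\ge1$. Then $f$ vertices contain $\al$, and by parity and balance each has exactly one $\de$. Each also has at least two angles from $\{\be,\ga\}$. This leaves no angles for the other two vertices. The same argument applies to $\de$.

Suppose $\be+\ga\ge2$, say with $\be\ge1$. The $f$ vertices containing $\be$ have no $\ga$. Each has at least two angles from $\{\al,\de\}$, hence exactly two. So both $\al^2\be$ and $\be\de^2$ occur. Then $\al=\de$ and $\ga=\be\ge1$, contrary to Lemma \ref{count}.

Suppose $\be=\ga$, so $\al=\de$. A vertex of degree $3$ then has no $b$-edge, so $\be=\frac23$ and $\al>\frac13$. By balance, another vertex has more angles from $\{\al,\de\}$ than from $\{\be,\ga\}$. It must consist of four of the former, so $\al=\frac12$. Now no vertex mixes the two kinds of angle. The two kinds of vertex must then alternate among the three vertices adjacent to one of degree $3$, which is impossible.

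Suppose $f=6$. All vertices have degree $3$, so $\al^2\be$ or $\al^2\ga$ occurs, and $\be\de^2$ or $\ga\de^2$ occurs. Lemma \ref{order} leaves only $\al^2\be$ with $\ga\de^2$. Then $r=s=1-p-q$, and \eqref{id} gives $p=q$, a contradiction.
\end{proof}

\begin{proposition}\label{three}
Up to the exchange, the tile is $(1,4,2,2)/4$, $(15,6,10,7)/18$, or $(\frac23-t,4t,1-2t,3t)$ with $t=\frac1{12}+\frac1f$. In the last case $\be\ga^2$ is a vertex.
\end{proposition}

The proof occupies the rest of this section. Since $|r|,|s|<1$, either $r=s=0$ or $r,s$ have the same sign. In the second case we consider a vertex of degree $3$. Up to the exchange it is $\ga^3$, $\al^2\be$, $\al^2\ga$ or $\be\ga^2$. The first would give $q=\frac13$ and type (T), so it does not occur.

\subsection*{Case 1. $r=s=0$}

Here $\be=2\de$, $\ga=2\al$ and $\frac23<\al+\de\le\frac56$. We may assume $\de>\al$. A vertex $\al^i\be^j\ga^k\de^l$ gives $u\de+v\al=2$, where $u=2j+l$ and $v=2k+i$. The sum $u+v$ is even and at least $4$.

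By balance, some vertex has $u\ge v$. There $2>(u+v)/3$, so $u+v=4$. The values $(u,v)=(2,2)$ and $(3,1)$ would give $\be+\ga=2$ and $\al+\be+\de=2$. So $\de=\frac12$, $\be=1$ and $\frac16<\al\le\frac13$.

By balance again, some vertex containing $\be$ is not $\be\de^2$. It gives $v\al=1$ with $v$ even, or $v\al=\frac12$ with $v$ odd. Hence $\al=\frac14$, and the tile is $(1,4,2,2)/4$.

\subsection*{Case 2. $\al^2\be$ is a vertex}

Here $p+q+r=1$, so $r,s>0$. From $E=s+1-2r\le\frac12$ we get $s\le2r-\frac12$, and in particular $r>\frac14$. By Lemma \ref{order}, $p>q$ implies $s>1-2p$.

In type (D), suppose first that $\nm p+\nm r=\frac12$ and $\{\nm q,\nm s\}=\{\frac16,\nm{2p}\}$. If $p+r=\frac12$, then $q=\frac12$ and $p=r=\frac14$, contrary to $r>\frac14$. So $r=p+\frac12$ and $q=\frac12-2p$. Since $p\ne q$, we get $q=2p$. This is the first column below.

Suppose next that $\{\nm p,\nm r\}=\{\frac16,\nm{2q}\}$ and $\nm s=\frac12-\nm q$. Since $\nm q=\frac16$ would give type (T), one of $p,r$ is $\equiv2q$ and $3q\equiv\pm\frac16\pmod1$. With $p+q+r=1$ and $r>\frac14$, this gives the next two columns.

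In type (S) we need $\nm q=\nm{p+r}$. In Myerson's list this happens only for $\{\nm p,\nm r\}=\{3,5\}/30$ and $\{5,9\}/30$. These give the last three columns.
\[
\begin{array}{c|cccccc}
\text{denominator}&24&18&18&30&30&30\\ \hline
p,q,r&3,6,15&3,5,10&2,1,15&5,16,9&3,2,25&5,4,21\\
s&4\text{ or }20&4\text{ or }14&8\text{ or }10&4\text{ or }26&8\text{ or }22&14\text{ or }16
\end{array}
\]
The three columns with $p>q$ violate $s>1-2p$. In the others, $s\le2r-\frac12$ leaves only $(p,q,r,s)=(3,5,10,4)/18$. This is the tile $(15,6,10,7)/18$.

\subsection*{Case 3. $\al^2\ga$ or $\be\ga^2$ is a vertex}

For $\al^2\ga$ we have $r=1-2q$, and we put $y=p$. For $\be\ga^2$ we have $p=1-2q$, and we put $y=r$. In both cases \eqref{id} becomes
\[
\sin\tfrac16\,\sin s=\sin(\tfrac12-q)\,\sin y.
\]
We apply Proposition \ref{my} to this equation. Types (T) and (D) give $\nm y=\frac16$, $\nm q=\frac13$ or $\nm y=\nm q$. In the last two cases $\nm q\in\{\nm p,\nm r\}$, so the tile has type (T), which is excluded. Only three solutions of type (S) contain $\frac16$. So either $\nm y=\frac16$, or $30(\nm q,\nm y,\nm s)$ is one of
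\begin{equation}\label{six}
(13,8,3),\quad(7,2,3),\quad(11,14,9),\quad(1,4,9),\quad(12,9,5),\quad(6,3,5).
\end{equation}
To turn \eqref{six} into angles, we use $0<\al,\de<1$, $p+q<1$, $rs>0$, and the fact that $30E=60/n$ is a divisor of $60$ not exceeding $15$.

\subsubsection*{Subcase $\al^2\ga$}

Here $\al=1-q$ and $E=3p+q+s-1$. If $\nm p=\frac16$, then $s=\frac12\pm q$. Now $\de<1$ forces $p=\frac16$, and $E>0$ forces the plus sign. Then $\de-\al=\ga-\be$, contrary to Lemma \ref{order}.

The triples \eqref{six} give the following values of $30(\al,\be,\ga,\de)$:
\[
(23,4,14,29),\quad(29,8,2,25),\quad(24,6,12,28),\quad(17,16,26,11),\quad(12,18,36,4).
\]
The first three violate Lemma \ref{order}. The last two have no vertex made of $\be$ and $\ga$ alone, contrary to Lemma \ref{count}.

\subsubsection*{Subcase $\be\ga^2$}

Here $q<\frac12$ and $E=r+s+1-3q$. The triples \eqref{six} give the following values of $30(\al,\be,\ga,\de)$:
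\[
(21,8,26,7),\quad(5,32,14,13),\quad(3,36,12,13).
\]
In the first, $\al$ occurs only at $\al\be^4\de$, contrary to balance. In the second, $\be$ occurs only at $\be\ga^2$ and $\al^3\be\de$. In the third, it occurs only at $\be\ga^2$, $\al^4\be\ga$ and $\al^8\be$. In these two cases, counting $\al$ and $\ga$ together forces $f$ vertices $\be\ga^2$, again contrary to balance.

So $\nm r=\frac16$. If $r<0$, then $r=-\frac16$, $q>\frac16$ and $s=-\frac12\pm q$, which gives $E<0$. Hence $r\in\{\frac16,\frac56\}$ and $s=\frac12\pm q$. Now $\al<1$ and $E\le\frac12$ leave only $r=\frac16$ and $s=\frac12-q$. With $t=s$, this is the family in Proposition \ref{three}. \qed

\section{Exceptional case: the tilings}\label{xt}

The tile $(1,4,2,2)/4$ exists: it is half of an octant, with $a=\frac14$ and $b=\frac12$.

For $(5,4,7,3)/9$ and $(15,6,10,7)/18$, consider the triangle $BCX$ of \eqref{xi}. As $a$ goes from $0$ to $1$, the angle $\xi$ increases from $|1-\be-\ga|<\be$ to $1+\be-\ga>\be$. While $\xi<\be$, the side $BC$ is the shortest. Marking $A\in BX$ and $D\in CX$ with $BA=CD=a$ then gives a convex quadrilateral. Its area tends to $0$ as $a\to0$, and to $2\be+\ga-1>\frac19$ as $\xi\to\be$. So for some $a$ the area is $\frac19$. By Lemmas \ref{trig} and \ref{order}, this quadrilateral has the required angles and $a\ne b$.

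\subsection*{Case $(1,4,2,2)/4$}

In units of $\frac14$ we have $H=(2,4,3,2,4,3)$ and $M=(2,4,2,4,2,4)$. A vertex with a corner $3$ is $3+3+2$, so it has no $\be$. Only two of the $18$ vertices have no $\be$. If $H$ occurred, two different $b$-edges would join these two vertices. This is impossible, since $b<1$.

So the tiling consists of eight octants $M$. On each, one midpoint of a side is \emph{marked} as the corner $2\de$. Two unmarked midpoints cannot meet, because $\be^2$ is not a vertex. With only eight marks, the $24$ midpoints cannot all meet in pairs. So some midpoint of a side meets two right angles. The ends of that side are then vertices of the same kind, and this continues around a great circle.

Each hemisphere bounded by this circle consists of four octants. Its four inner sides each need one of its four marks, so the marks all face the same way around the pole. The two hemispheres have equal or opposite handedness. This gives exactly two tilings, both with vertices $8\be\de^2,8\al^2\be\ga,2\ga^4$.

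\subsection*{Case $(15,6,10,7)/18$}

The only vertices containing $\al$ are $\al^2\be$ and $\al\de^3$. At $\al\de^3$, the $b$-edge of $\al$ lies inside an $H$, and its other end is again $\al\de^3$. At $\al^2\be$, the edge $BA$ of the tile with angle $\be$ is the edge $AB$ of an adjacent tile, so its other end is again $\al^2\be$. The four tiles having $\al$ at these two vertices form a hexagon $O$ with angles $\ga,2\de,\be+\ga$, each twice. Every tile has one $\al$, so the tiling splits into hexagons
\[
H=(3,11,5,3,11,5),\qquad O=(5,7,8,5,7,8),\qquad\text{in units of }\tfrac19.
\]

A corner $11$ must meet a corner $7$. So next to each corner $3$ lies a corner with a neighbour $7$ along their common edge. This excludes the vertex made of six corners $3$, and also $7+5+3+3$, where only the $5$ can have a neighbour $7$, and only one. The remaining vertices are
\[
11+7,\qquad 8+7+3,\qquad 8+5+5,\qquad 5+5+5+3.
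\]
Let there be $h$ copies of $H$ and $o$ copies of $O$, so $2h+4o=36$. Without the last vertex, counting corners $7$ would give $2o=2h+2h$, and so $10h=36$. Hence some vertex $Z$ is $5+5+5+3$.

Starting from the $H$ with angle $3$ at $Z$, the hexagons below are forced in turn. Subscripts on vertices are angles.
\begin{enumerate}
\item $H_1=(Z_3,Q_{11},R_5,X_3,P_{11},Y'_5)$.
\item $O_1=(Z_5,Q_7,R_8,U_5,V_7,W_8)$, since $Q$ needs a $7$ and $Z$ has no $8$.
\item $O_2=(R_5,X_7,Y_8,Z'_5,S_7,U_8)$. Indeed $R$ needs a $5$. Its neighbour $7$ or $11$ cannot be at $U$, and $11$ cannot be at $X$.
\item $O_3=(X_8,P_7,Y'_5,X'_8,P'_7,Y_5)$, since $X$ needs an $8$ and $P$ needs a $7$.
\item $H'_1=(Z'_3,Q'_{11},R'_5,X'_3,P'_{11},Y_5)$. Indeed $Y$ needs a $5$. Its neighbour $7$ or $11$ cannot be at $Z'$, and $7$ cannot be at $P'$.
\end{enumerate}
Now $Z'$ is also $5+5+5+3$, so every step can be repeated with primed and unprimed letters interchanged. This fixes $O_3$ and gives $O'_1,O'_2$. We continue.
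\begin{enumerate}
\setcounter{enumi}{5}
\item $H_2=(S_3,U_5,V_{11},W_3,K_5,L_{11})$, and likewise $H'_2$. Indeed $U$ needs a $5$, and both $S$ and $V$ already have a $7$. An $11$ at $S$ would put a second $3$ at $Z'$.
\item $O_4=(Z_5,W_7,K_8,K'_5,L'_7,S'_8)$, and likewise $O'_4$. Indeed $W$ needs a $7$ and $Z$ has no $8$. This hexagon completes $Z$, $S'$ and $L'$ in turn, which identifies its last three vertices.
\end{enumerate}
In these eleven hexagons every edge occurs twice and every vertex is complete. By the gluing principle the tiling exists and is unique. The lists give the vertex numbers in Table \ref{t1}.

\subsection*{Case $(\frac23-t,4t,1-2t,3t)$}

Since $\be\ga^2$ is a vertex, some vertex has more $\be$ than $\ga$. For $f=8,10$ the angles are $(11,20,14,15)/24$ and $(29,44,38,33)/60$, and there is no such vertex. For $f=12$ we have $\be=\ga$. So $\frac1{12}<t<\frac16$.

The angles left over by $\al^2\ga$ and $\al\ga\de$ lie in $(0,\frac13]$, while $\al,\be,\ga,2\de>\frac13$. So by parity no vertex contains both $\al$ and $\ga$. The part $\be^j\de^l$ of a vertex has angle $(4j+3l)t$. At a vertex with exactly one $\ga$, two $\al$, one $\al$, or neither angle, the integer $4j+3l$ is therefore
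\[
2+\tfrac1t,\qquad 2+\tfrac2{3t},\qquad 1+\tfrac4{3t},\qquad \tfrac2t,
\]
respectively. By parity it is odd in the third case and even in the others. So besides $\be\ga^2$ and $\al^3\de$, the vertices containing $\al$ or $\ga$ are
\[
\begin{array}{c|ccccc}
t&1/8&1/10&1/9&2/15&2/21\\ \hline
\text{vertices}&\be\ga\de^2&\be^3\ga,\ \ga\de^4&\al^2\be^2,\ \al\be\de^3&\al\be^2\de&\al\be^3\de,\ \al\de^5
\end{array}
\]

Suppose $\al$ occurs only at $\al^3\de$. Each of these $f/3$ vertices has an $a$-edge between two angles $\al$, and this edge pairs two angles $\be$ at its other end. So at most $f/3$ vertices have an odd number of $\be$. These include every vertex containing $\ga$ other than $\ga\de^4$. Then $\ga$ occurs at most $\frac{2f}3+\frac f4<f$ times, a contradiction.

For $t=\frac2{15}$ the only vertices are $\be\ga^2$, $\al^3\de$ and $\al\be^2\de$. Comparing $\al$ with $\de$ forces $f$ vertices $\al\be^2\de$, contrary to balance. Hence $t=\frac19$ or $\frac2{21}$, and $\ga$ occurs only at $\be\ga^2$.

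At $\be\ga^2$, follow the edge $BC$ of the tile with angle $\be$. It ends at another $\be\ga^2$, so it is the edge $CB$ of a second tile. Call these two tiles \emph{inner}, and call the third tile at each end a \emph{cap}. The four tiles form a \emph{block}. Every tile has one $\ga$, so the blocks partition the tiling. The angle $\be$ of a cap is adjacent either to an inner $\al$ (\emph{type} I) or to an inner $\de$ (\emph{type} II). In particular $\al\be^3\de$ is not a vertex. For $t=\frac2{21}$ this leaves $\be$ only at $\be\ga^2$, contrary to balance.

So $t=\frac19$ and the tile is $(5,4,7,3)/9$. The vertices on $b$-edges are among $\al^3\de$, $\al^2\be^2$, $\al\be\de^3$, $\be^3\de^2$ and $\de^6$. Cut the sphere along all $b$-edges, and call the resulting sectors at the vertices \emph{fans}. None of the listed vertices has a fan $\al\be\al$, $\al\be\be\de$ or $\de\be\be\de$.

The only free $a$-edges of a block are the edges $AB$ of its two caps. By the excluded fans, two caps glued along $AB$ have the same type. They differ by a reflection in type I and by a half-turn in type II. The blocks therefore form rings, with \emph{joints} of types I and II. Each ring is an annulus bounded by $b$-edges. In units of $\frac19$, the joints contribute the following fans.
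\begin{itemize}
\item Joint I has the fan $18=\al\be\be\al$ on one boundary, and $6,10,6=\de\de,\al\al,\de\de$ on the other.
\item Joint II has the fans $8,12=\al\de,\al\be\de$ on each boundary, in opposite directions.
\end{itemize}
On each boundary, consecutive joints are linked by the $b$-edge of an inner tile. This edge has the fan $8$ or $18$ at its end $A$, and $6$ or $12$ at its end $D$. The fans form vertices $18$, $8+10$, $6+12$ and $6+6+6$.

Take a vertex $8+10$, and follow the $b$-edge from the $8$ to the $12$ of its joint. We reach a vertex $6+12$. Its other $b$-edge belongs to an inner tile on both sides, and leads to the end $A$ of both. Two fans from $\{8,18\}$ never share a vertex, so that end is a single fan $18$. Thus every $8$ and every $10$ lies in a boundary string
\begin{equation}\label{string}
8,\ 12,\ 18,\ 6,\ 10,\ 6,
\end{equation}
which is folded shut at the $18$.

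This string comes from consecutive joints II, I, I. So each joint II has I, I on both sides, and each joint I is two steps from a joint II. Hence a ring has joints $(\mathrm{II},\mathrm I,\mathrm I)$ repeated $k$ times, and each of its boundaries is \eqref{string} repeated $k$ times. After folding, the $k$ final fans $6$ on a boundary form one vertex, so $k=3$.

Conversely, this ring of nine blocks has an even number of reflections, so it is an annulus. Folding its two boundaries gives a sphere with all angle sums equal to $2$. The tiling therefore exists and is unique. Its vertices are $18\be\ga^2,6\al^3\de,6\al^2\be^2,6\al\be\de^3,2\de^6$. This completes the proof of the theorem. \qed

\section*{Appendix: Edge lengths}

For every listed tile, $a$ is given by \eqref{cosa} or its exchange. When $\al+\be+\de=2$, this reduces to \eqref{ema}. The constructions above have $b\le1$. Expanding $A\cdot D$ in the frames of the edge $BC$ at $B$ and at $C$ gives
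\[
\cos b=\cos^3a+\sin^2a\,\big(\sin\be\sin\ga+(\cos\be+\cos\ga-\cos\be\cos\ga)\cos a\big).
\]

\end{document}
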